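# Joint densities for the stochastic heat equation without nondegeneracy of the diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Huang gave a criterion, $t>t_0$, for the solution of the stochastic heat equation on $\mathbb R^d$ to have a density at one point. For several points they assumed a lower bound on the diffusion coefficient. We show, under a mild spectral condition on the noise, that the same criterion is necessary and sufficient at any finite set of space-time points, for every Lipschitz coefficient and signed measure-valued initial data. For smooth coefficients and the usual noises, the joint density is a Schwartz function if the coefficient keeps one sign on the range of the solution, whatever its zero set. In dimension one, at equal times, no sign condition is needed. We also prove one-point results under Dalang's condition alone.

## 1. Introduction

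Consider
$$(\partial_t-\tfrac12\Delta)u=\rho(t,x,u)\dot W\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=\mu .\tag{1}$$
Points of space-time are written $z=(r,y)$, and $|z-z'|=|r-r'|^{1/2}+|y-y'|$. The standing assumptions are these.

* $\dot W$ is centred Gaussian with covariance $\delta_0(t-s)f(x-y)$, where $f\ne0$ is a nonnegative, nonnegative-definite tempered measure. Its spectral measure $\nu=(2\pi)^{-d}\hat f$ satisfies Dalang's condition $\int(1+|\zeta|^2)^{-1}\nu(d\zeta)<\infty$.
* $\mu$ is a signed measure with $\int e^{-\eta|y|^2}|\mu|(dy)<\infty$ for all $\eta>0$.
* $\rho$ is continuous, $|\rho(z,0)|\le\Lambda$ and $|\rho(z,v)-\rho(z,v')|\le\Lambda|v-v'|$.

Let $G(t,x)$ be the heat kernel, $J_0(t,\cdot)=G(t,\cdot)*\mu$, and
$$t_0=\inf\{s>0:\ \rho(s,y,J_0(s,y))\ne0\text{ for some }y\}.$$
Fix distinct points $z_i=(t_i,x_i)$ with $t_i>0$, and put
$$F=(u(z_1),\dots,u(z_m)),\qquad t_*=\min_i t_i,\qquad T=\max_i t_i .$$
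We shall refer to the following conditions.

* **(D$_\alpha$)** $\int(1+|\zeta|^2)^{\alpha-1}\nu(d\zeta)<\infty$ for some $\alpha\in(0,1]$.
* **(N)** The support of $\nu$ has positive Lebesgue measure.
* **(N$_+$)** $\nu(d\zeta)\ge c(1+|\zeta|)^{-C}d\zeta$ for some $c,C>0$.
* **(H)** $|\rho(z,v)-\rho(z',v)|\le C(1+|v|)|z-z'|^\vartheta$ for some $\vartheta>0$.
* **(S)** There is an open interval $I=(a_-,a_+)$, possibly $\mathbb R$, such that $a_-dy\le\mu\le a_+dy$, $\rho(z,\cdot)$ vanishes at the finite endpoints of $I$, and either $\rho\ge0$ for all $z$ and $v\in I$, or $\rho\le0$ there.

White noise and the Riesz, Bessel and fractional kernels satisfy (N$_+$). Condition (H) is automatic if $\rho=\rho(v)$.

### Known results

Nualart and Quer-Sardanyons [NQ] treat one point when $|\rho|\ge c>0$. One-point results for degenerate coefficients are in [PZ, MN, HNS], and in [HL] for the linear equation. For several points, [BP, HHNS] give a smooth density only on the set $\{\rho\neq0\}^m$.

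The strongest results for degenerate coefficients that I know are those of Chen, Hu and Nualart [CHN] for white noise and of Chen and Huang [CH] on $\mathbb R^d$. Under (D$_\alpha$), [CH] states the following.

* **[CH, Theorem 1.1].** Let $m=1$ and let $\partial_v\rho$ be bounded and Lipschitz. Then $F$ has a density if and only if $t_1>t_0$. The density is smooth if $\rho$ is smooth with bounded derivatives.
* **[CH, Theorem 1.4].** For $m>1$ and equal times, a density exists, and is smooth for smooth $\rho$, under three further hypotheses: $\mu>0$, a condition on $f$, and the cone condition
$$|\rho(z,v)|\ge c\exp\{-\beta[\log(1/(|v|\wedge1))]^{\gamma}\},\qquad\gamma<1+\alpha .$$

### New results

**Theorem 1 (existence).** *Assume (D$_\alpha$) and (N). Then, for all $d$ and $m$, the law of $F$ is absolutely continuous if and only if $t_*>t_0$.*

*The same equivalence holds without (D$_\alpha$) in each of these cases:*

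1. *$m=1$, and (N) or (S) holds;*
2. *(N) holds, and $\{v:\rho(z,v)=0\}$ is Lebesgue-null for a.e. $z$.*

**Theorem 2 (smoothness).** *Let $\rho$ be $C^\infty$ in $v$, with bounded derivatives of all orders $\ge1$. In each of the following cases, $F$ has a density in the Schwartz class if and only if $t_*>t_0$.*

* *(a) (D$_\alpha$), (N$_+$), (H) and (S) hold. Here $d$, $m$ and the points $z_i$ are arbitrary.*
* *(b) (D$_\alpha$), (N$_+$) and (H) hold, and either $d=1$ and $t_1=\dots=t_m$, or $m=1$.*
* *(c) $m=1$, (S) holds, and at least one of the following is true:*
  * *(c1) (D$_\alpha$);*
  * *(c2) $|\mu|(dy)\le C_\eta e^{\eta|y|^2}dy$ for all $\eta>0$;*
  * *(c3) $|\rho(z,v)|\ge c\min(1,\operatorname{dist}(v,I^c))^C$ for $v\in I$.*

Thus Theorem 1 extends the criterion of [CH, Theorem 1.1] to all finite-dimensional distributions. It needs no cone condition, no sign condition on $\mu$, and no differentiability of $\rho$. To my knowledge it is new even for space-time white noise.

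The cone condition with $\mu\ge0$ implies (S), with $I=\mathbb R$ or $I=(0,\infty)$. Theorem 2(a) also covers $\rho(v)=\sin^2v$, $\rho(v)=e^{-1/v^2}$ and nonnegative bump functions, for every $\mu$. Cases (c2) and (c3) ask nothing of $f$ beyond Dalang's condition, and (c3) includes the parabolic Anderson model started from $\delta_0$.

**Some condition like (N) is necessary.** If $f\equiv1$ and $\rho(v)=v$, then $u=J_0e^{B_t-t/2}$ for a Brownian motion $B$. For $\mu=\delta_a-\delta_{-a}$ with $a\ne0$, we have $t_0=0$ but $u(t,0)=0$. For $\mu=\delta_0$, the ratio $u(t,x_1)/u(t,x_2)$ is deterministic. So the two theorems of [CH] need an additional hypothesis as printed.

**What is not proved.** I do not obtain smoothness when $d,m\ge2$ and (S) fails. I also do not obtain joint smoothness for kernels that violate (N$_+$), such as the Gaussian kernel. Strict positivity of the density is not treated.

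### Method

For $\xi\in\mathbb R^m$ one has $D(\xi\cdot F)=\rho(u)\phi$, where $\phi$ formally solves a backward heat equation with potential $H\dot W$, and $H=0$ wherever $\rho(u)=0$. If $\rho(u)\phi=0$, the potential term should therefore disappear, leaving $\phi$ analytic in space. The difficulty is that $\phi$ is not adapted. Section 5 proves a quantitative form of this implication, in the spirit of Radó's removability theorem.

The use of a backward equation is a familiar idea; see [GL, Sch]. The Gaussian norms of Lemma 7 are those of Poon [P]. Section 3 uses Mueller's stopping-time idea [M, MN], applied to a scalar martingale as in [J]. It also uses a Feynman–Kac formula as in [HNS] and the reflection argument of [KM]. For the linear equation with white noise, positivity of the determinants in Section 3 is due to Lun and Warren [LW].

## 2. Preliminaries

Write $\sigma(z)=\rho(z,u(z))$, and let $\|\cdot\|_p$ be the $L^p(\Omega)$ norm, $2\le p<\infty$. Put $G(z;z')=G(r'-r,y'-y)$ if $r<r'$, and $0$ otherwise. Random fields are taken jointly measurable. Constants may depend on $p$ and on the data.

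The Hilbert space $\mathfrak H$ of the noise has norm
$$\|\Phi\|_{\mathfrak H}^2=\int_0^T\!\!\iint\Phi(r,y)\Phi(r,y-w)\,dy\,f(dw)\,dr=\int_0^T\!\!\int|\hat\Phi(r,\zeta)|^2\nu(d\zeta)\,dr .$$
Since $f\ge0$, $|\Phi|\le\Psi$ implies $\|\Phi\|_{\mathfrak H}\le\|\Psi\|_{\mathfrak H}$. The Burkholder and Minkowski inequalities give, also for Hilbert-valued predictable $\Phi$,
$$\Big\|\int\Phi\,dW\Big\|_p\le C\big\|\,\|\Phi\|_{\mathfrak H}\big\|_p\le C\big\|\,\|\Phi(\cdot)\|_p\big\|_{\mathfrak H}.\tag{2}$$

Set
$$k(h)=\sup_y\,(G(h,\cdot)*f)(y)=\int e^{-h|\zeta|^2/2}\nu(d\zeta),\qquad K(h)=\int_0^hk .$$
The function $k$ is nonincreasing, and $K$ is finite by Dalang's condition. Under (D$_\alpha$), $K(h)\le Ch^\alpha$ for bounded $h$.

Let $J(r,\cdot)=G(r-s,\cdot)*\varpi$ for a measure $\varpi\ge0$, and let $z=(t,x)$. The probability density $G(r,\cdot\,;z)J(r,\cdot)/J(z)$ is a mixture of Gaussians of variance $(r-s)(t-r)/(t-s)$, which is at least $\frac12\min(r-s,t-r)$. Hence, for $s\le a<b\le t$,
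$$\|1_{(a,b)}G(\cdot\,;z)J\|_{\mathfrak H}^2\le J(z)^2\int_a^bk\big((r-s)\wedge(t-r)\big)dr\le2K(b-a)J(z)^2.\tag{3}$$

Let $\mathcal K_s\Psi(z)=\|1_{(s,T)}G(\cdot\,;z)\Psi\|_{\mathfrak H}$. The same computation gives
$$\mathcal K_s(e^{\beta r}J)\le\Big(2\int_0^Te^{-2\beta h}k(h)\,dh\Big)^{1/2}e^{\beta r}J .$$
So for large $\beta$, $\mathcal K_s$ is an arbitrarily strong contraction in the supremum norm with weight $e^{\beta r}J$. We call this *Gronwall's lemma with majorant $J$*. With (2), it gives convergence of Picard iterations and uniqueness. In particular it gives the known bound [CH2]
$$\|u(z)\|_p+\|\sigma(z)\|_p\le C\bar J(z),\qquad\bar J(r,\cdot):=1+G(r,\cdot)*|\mu| .\tag{4}$$
Note that $\bar J(r,y)\le C_\eta r^{-d/2}e^{\eta|y|^2}$ for every $\eta>0$.

For a predictable field $H$ with $|H|\le\Lambda$, let $Z$ solve
$$Z(z;z')=G(z;z')+\int G(z'';z')H(z'')Z(z;z'')\,W(dz''),$$
with $Z(z;z')=0$ if $r'\le r$. Gronwall's lemma and (3) give
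$$\|Z(z;z')\|_p\le CG(z;z'),\qquad\|(Z-G)(z;z')\|_p\le CK(r'-r)^{1/2}G(z;z').\tag{5}$$
By the stochastic Fubini theorem and uniqueness,
$$Z(z;z')=\int Z(z;a,w)Z(a,w;z')\,dw\qquad(r<a<r').\tag{6}$$

We use integration by parts and these standard facts from [N, Chapters 1–2].

* If $X\in\mathbb D^{1,2}$ and $\psi$ is $\Lambda$-Lipschitz, then $D\psi(X)=H\,DX$ with $|H|\le\Lambda$.
* $DX=0$ a.s. on $\{X=0\}$.
* An $L^p$-limit of a sequence bounded in $\mathbb D^{l,p}$ belongs to $\mathbb D^{l,p}$, with the same bound.
* (Bouleau–Hirsch.) A vector in $\mathbb D^{1,2}$ with a.s. invertible Malliavin matrix has a density.

**Lemma 3.** (i) *We have $u(z)\in\mathbb D^{1,p}$ and $Du(z)=\sigma(\cdot)Z(\cdot\,;z)$, for a predictable $H$ with $|H|\le\Lambda$ that vanishes where $\sigma=0$. For smooth $\rho$ one may instead take $H=\partial_v\rho(\cdot,u)$.*

(ii) *Let $\rho$ be as in Theorem 2, and let $D_\tau$ be the derivative with respect to the noise after time $\tau\in(0,1)$. Then $\|D_\tau^lu(z_i)\|_{L^p(\Omega;\mathfrak H^{\otimes l})}\le C_{l,p}\tau^{-c_l}$.*

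*Proof.* Let $u_n$ be the Picard iterates and $b_{l,n}(z)=\|D_\tau^lu_n(z)\|_{L^p(\Omega;\mathfrak H^{\otimes l})}$. By (2) and the chain rule,
$$b_{l,n+1}\le C\mathcal K_\tau(b_{l,n}+R_{l,n}),$$
where $R_{l,n}$ is a sum of products of moment norms of $1+|u_n|$ and of derivatives of order less than $l$.

For $l=1$ and $\tau=0$, use the majorant $\bar J$; only the Lipschitz property is needed. For (ii), induction on $l$ gives $R_{l,n}\le C\tau^{-c_l}e^{\eta|y|^2}$ for $r>\tau$ and all $\eta>0$. Then use the majorant $G(r-\tau,\cdot)*e^{\eta|\cdot|^2}$, which lies between $e^{\eta|y|^2}$ and $Ce^{2\eta|y|^2}$ for small $\eta$. These bounds pass to the limit.

Put $H=\langle D\sigma,Du\rangle_{\mathfrak H}/\|Du\|_{\mathfrak H}^2$, with $0/0=0$. This field is adapted, and we take a predictable version. By the first two facts, $D\sigma=H\,Du$, $|H|\le\Lambda$, and $H=0$ where $\sigma=0$. Differentiating (1) gives
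$$Du(z)=\sigma G(\cdot\,;z)+\int G(z';z)H(z')Du(z')\,W(dz').$$
The field $\sigma Z(\cdot\,;z)$ solves the same $\mathfrak H$-valued equation, and has majorant $C\bar J$ by (3)–(5). Uniqueness gives (i). ∎

**Reduction to $t_0=0$.** By uniqueness, $u=J_0$ up to time $t_0$. This proves the "only if" parts of both theorems. If $0<t_0<t_*$, restart the equation at $t_0$ from $J_0(t_0,y)dy$; all hypotheses are preserved. So assume from now on that $t_0=0$.

By continuity we can fix a box $\mathsf B=[s_1,s_2]\times B$, with $B$ a ball and $0<s_1<s_2<t_*$, such that
$$|\rho(z,J_0(z))|\ge c>0\quad\text{on }\mathsf B.\tag{7}$$
Under (S) we may assume $\rho\ge0$ on $I$, by changing the signs of $\rho$ and $W$.

## 3. Negative moments under Dalang's condition

**Proposition 4.** *Let $H$ be predictable with $|H|\le\Lambda$, and let $0\le s<t\le T$. The constants below do not depend on the points.*

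(i) *$Z(s,y;t,x)>0$ a.s., and $\|G(s,y;t,x)/Z(s,y;t,x)\|_p\le C$.*

(ii) *Let $d=1$, $y_1<\dots<y_m$ and $x_1<\dots<x_m$. Put $\mathbf Z_{ij}=Z(s,y_i;t,x_j)$, define $\mathbf G$ likewise, and let $\pi=\det\mathbf G/\prod_i\mathbf G_{ii}$. Then $\det\mathbf Z>0$ a.s., and $\|\prod_i\mathbf G_{ii}/\det\mathbf Z\|_p\le C\pi^{-2}$.*

*Proof.* We prove (ii). The same proof with $m=1$ and $\pi=1$ gives (i) in every dimension.

*Step 1: path representation.* Replace $W(\Phi)$ by $W(\Phi*G(\epsilon,\cdot))$. The new correlation $f_\epsilon=f*G(2\epsilon,\cdot)$ is bounded, and its function $k$ is at most the old one. So the Picard iterates for the new kernel $Z^\epsilon$ converge uniformly in $\epsilon$.

Convolution with $G(\epsilon,\cdot)$ is a contraction of $\mathfrak H$ that tends strongly to the identity. By induction and dominated convergence, each iterate converges as $\epsilon\to0$. Hence $Z^\epsilon\to Z$ in $L^2(\Omega)$. By Fatou's lemma it suffices to prove the bound for $Z^\epsilon$, uniformly in $\epsilon$.

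For a continuous path $X$, put
$$N_r(X)=\int_s^r\!\!\int H(a,X_a)G(\epsilon,w-X_a)\,W(da\,dw).$$
Then $|d\langle N(X),N(X')\rangle_r|\le\Lambda^2f_\epsilon(X_r-X'_r)\,dr$. With $\mathcal E(N)=e^{N-\langle N\rangle/2}$, we have
$$Z^\epsilon(s,y;t,x)=G(s,y;t,x)\,\mathbf E\,\mathcal E_t(N(X)),$$
where $\mathbf E$ averages over a Brownian bridge from $(s,y)$ to $(t,x)$. Indeed, write $\mathcal E=1+\int\mathcal E\,dN$ and condition on $X_a$ inside the integral: the right side then solves the equation for $Z^\epsilon$.

Expand the determinant. Exchanging two paths after their first meeting reverses the sign of the permutation, and leaves $\sum_iN(X^i)$ and $\sum_i\langle N(X^i)\rangle$ unchanged. So intersecting families cancel, as in [KM], and
$$\frac{\det\mathbf Z^\epsilon}{\prod_i\mathbf G_{ii}}=\mathbf E\big[1_{\rm NI}\,\mathcal E_t(\mathbf N)e^{U}\big],\qquad\mathbf N=\sum_iN(X^i),\quad U=\sum_{i<j}\langle N(X^i),N(X^j)\rangle_t .\tag{8}$$
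Here the $X^i$ are independent bridges from $y_i$ to $x_i$. The event NI is that they do not meet, and it has probability $\pi$.

*Step 2: intersections.* Let $X,X'$ be either two independent bridges, or one coordinate from each of two independent families conditioned on NI. We claim that
$$\mathbf E\Big[\int_a^bf_\epsilon(X_r-X'_r)\,dr\ \Big|\ \text{all paths up to time }a\Big]\le2mK(b-a).\tag{9}$$
The centre of mass of a family is a bridge with diffusivity $1/m$, independent of the differences $X^i-X^j$. The event NI depends only on these differences. So in both cases, conditionally on the past, $X_r-X_r'$ has an independent Gaussian summand of variance at least $\min(r-a,t-r)/m$. The conditional mean of $f_\epsilon(X_r-X'_r)$ is therefore at most $k(\min(r-a,t-r)/m)$, and (9) follows.

Khasminskii's lemma states the following. If a continuous adapted increasing process $A$ satisfies $\mathbf E[A_b-A_r\mid\text{past at }r]\le\kappa<1$ for all $r\in[a,b]$, then $\mathbf E[e^{A_b-A_a}\mid\text{past at }a]\le(1-\kappa)^{-1}$. Applying it on short intervals shows that $\int_s^tf_\epsilon(X_r-X'_r)dr$ has all exponential moments, uniformly in $\epsilon$ and the endpoints.

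*Step 3: a positive martingale.* Let $M_r=\mathbf E[\mathcal E_r(\mathbf N)\mid{\rm NI}]$. This is a positive square-integrable martingale in the filtration of $W$, hence continuous, and $M_s=1$. For two fixed families of paths,
$$\mathbb E[\mathcal E_b(\mathbf N)\mathcal E_b(\mathbf N')\mid\mathcal F_a]\le\mathcal E_a(\mathbf N)\mathcal E_a(\mathbf N')\exp\Big(\Lambda^2\sum_{i,j}\int_a^bf_\epsilon(X^i_r-X'^j_r)\,dr\Big).$$
Average over the paths and use Step 2. For small $h$ this gives
$$\mathbb E[(M_{(a+h)\wedge t}-M_a)^2\mid\mathcal F_a]\le CK(h)M_a^2 .$$
The inequality extends to stopping times $a$, by discrete approximation from above.

Let $\tau_n$ be the first time $M$ hits $2^{-n}$, with $\tau_n=\infty$ if it does not. On $\{\tau_n\le t\}$, Doob's inequality gives $\mathbb P(\tau_{n+1}-\tau_n\le h\mid\mathcal F_{\tau_n})\le4CK(h)$. Choose $h$ small and then $\beta$ large, so that
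$$\mathbb E[e^{-\beta(\tau_{n+1}-\tau_n)}\mid\mathcal F_{\tau_n}]\le4CK(h)+e^{-\beta h}\le2^{-p-1}.$$
Then $\mathbb P(\tau_n\le t)\le e^{\beta T}2^{-n(p+1)}$, and so $\mathbb EM_t^{-p}\le C$.

*Step 4.* By (8) and Cauchy–Schwarz,
$$(\pi M_t)^2\le\frac{\det\mathbf Z^\epsilon}{\prod_i\mathbf G_{ii}}\;\mathbf E[\mathcal E_t(\mathbf N)e^{-U}].$$
The $n$th moment of the last factor is at most $\mathbf E\exp\big(\Lambda^2\sum\int_s^tf_\epsilon(X_r-X'_r)dr\big)$, where the sum is over all pairs among $nm$ independent bridges. This is bounded, by Step 2 and Hölder's inequality. Step 3 completes the proof. ∎

**Corollary 5.** *Assume (S). Put $V=\min(1,J_0-a_-,a_+-J_0)$ and $\mathsf d(v)=\min(1,\operatorname{dist}(v,I^c))$. Then $u(z)\in I$ a.s., and $V/\mathsf d(u)$ and $\sigma/V$ are bounded in every $L^p$, uniformly in $z$.*

*Proof.* Suppose $a_-$ is finite. Then $u-a_-$ solves the linear equation with the bounded coefficient $1_{\{u\ne a_-\}}\sigma/(u-a_-)$. Its initial measure $\mu-a_-dy$ is nonnegative, and it is nonzero because $t_0<\infty$. So $u-a_-$ is the integral of the corresponding kernel $Z(0,\cdot\,;z)$ against this measure.

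By (5), Proposition 4(i) and Jensen's inequality, $(u-a_-)/(J_0-a_-)$ is positive and has bounded moments of all positive and negative orders. Also $|\sigma|\le\Lambda(u-a_-)$. The endpoint $a_+$ is treated in the same way. If $I$ is bounded, then $\sigma$ is bounded and the proof is complete. If $I$ is unbounded, the same bounds apply except to $\sigma/V$ on $\{V=1\}$, where it equals $\sigma$. There the bound on $\sigma/V$ is to be read with the factor $\bar J(z)$ from (4). In all cases,
$$\|V(z)/\mathsf d(u(z))\|_p\le C,\qquad\|\sigma(z)/V(z)\|_p\le C\bar J(z),$$
and only these two inequalities are used below. ∎

## 4. The noise is active

For large $\lambda$, let
$$\Sigma_\lambda=[2/\lambda,s_2]\times\mathbb R^d,\qquad A_\lambda=\int_{\Sigma_\lambda}e^{-|y|^2/4T}\sigma(z)^2\,dz .$$

**Lemma 6.** (i) *The event that $\sigma=0$ a.e. on $(0,s_2)\times\mathbb R^d$ is null.*

(ii) *Assume (D$_\alpha$), or (c2), or (S) and (c3). Then $\mathbb P(A_\lambda\le1/\lambda)=O(\lambda^{-p})$ for every $p$.*

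*Proof.* (i) On this event the stochastic integral $u(z)-J_0(z)$ has zero quadratic variation for $z\in\mathsf B$. So $u=J_0$ a.e. on $\mathsf B$, which contradicts (7).

(ii) Under (c3), Corollary 5 bounds the moments of $1/\sigma$ on $\mathsf B$. Jensen's inequality then bounds those of $1/A_\lambda$, which suffices.

In the other cases write $u-J_0=\mathcal I_1+\mathcal I_2$, splitting the stochastic integral at time $2/\lambda$. By (7),
$$c\le\|\sigma\|_{L^2(\mathsf B)}+\Lambda\|\mathcal I_1\|_{L^2(\mathsf B)}+\Lambda\|\mathcal I_2\|_{L^2(\mathsf B)}.\tag{10}$$
The first term is at most $CA_\lambda^{1/2}$.

For $z\in\mathsf B$ we have $\|\mathcal I_1(z)\|_p\le C\lambda^{-\kappa}$. Under (D$_\alpha$) this follows from (3), with $\kappa=\alpha/2$. Under (c2) it holds with $\kappa=1/2$, because $G(r,w;z)\bar J(r,w)\le CG(2T,w)$ for $r\le s_1/2$.

The field $\mathcal I_2$ is the terminal value of a continuous $L^2(\mathsf B)$-valued martingale. By $2|\sigma\sigma'|\le\sigma^2+\sigma'^2$, its quadratic variation is at most
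$$\int_{\mathsf B}ds\,dy\int_{2/\lambda}^sk(s-r)\int G(s-r,y-w)\sigma(r,w)^2\,dw\,dr\le CA_\lambda .$$
Here we used $\int_BG(h,y-w)dy\le Ce^{-|w|^2/4T}$ for $h\le T$. Stop the martingale when its quadratic variation exceeds $C/\lambda$. Burkholder's inequality gives
$$\big\|1_{\{A_\lambda\le1/\lambda\}}\|\mathcal I_2\|_{L^2(\mathsf B)}\big\|_p\le C\lambda^{-1/2}.$$
Now (10) yields $\mathbb P(A_\lambda\le1/\lambda)^{1/p}\le C_p\lambda^{-\kappa}$ for every $p$. ∎

## 5. Removing the potential

### Notation for estimates

We consider families of random variables $Y$ that depend on a large parameter $\lambda$, on finitely many space-time points, and possibly on other parameters. Let $|\mathbf y|$ be the sum of the norms of the spatial coordinates of these points.

Call $Y$ **tame** if there is an exponent $c$ such that
$$\|Y\|_p\le C_{p,\eta}\,\lambda^ce^{\eta|\mathbf y|^2}\qquad\text{for all }p<\infty,\ \eta>0 .$$
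The letter $\mathcal C$ denotes a tame family, and $Y\lesssim Y'$ means $|Y|\le\mathcal CY'$.

Suppose we are given events $E_{\lambda,N'}$ that decrease in $N'$. Call $Y$ **small** if for every $N$ there is $N'$ such that
$$\|Y1_{E_{\lambda,N'}}\|_p\le C_{N,p,\eta}\,\lambda^{-N}e^{\eta|\mathbf y|^2}\qquad\text{for all }p<\infty,\ \eta>0 .$$
The letter $\mathcal S$ denotes a small family. The Hölder and Minkowski inequalities give two rules.

* **(R1)** Both classes are preserved by positive powers, multiplication by tame families, sums of $O(\lambda^c)$ terms, and integration of a spatial variable against a Gaussian weight. They are also preserved by $Y\mapsto\|1_{(a,b)}G(2(b-\cdot),w-\cdot)Y\|_{\mathfrak H}$.
* **(R2)** Suppose that $|Y|\le\mathcal C_q\lambda^{-\kappa q}+\mathcal S_q$ for all large integers $q$, where $\kappa>0$ and the exponent of $\mathcal C_q$ do not depend on $q$. Then $Y$ is small.

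Let $\xi$ be any random unit vector in $\mathbb R^m$. It may depend on $\lambda$ and on the whole noise. Put
$$\phi(z)=\sum_i\xi_iZ(z;z_i),\qquad g(z)=\sum_i\xi_iG(z;z_i).$$
For $L=\lambda^n$, with $n\ge1$ a fixed integer, let
$$\mathcal R_L=\{(r,y):0<r<T,\ \operatorname{dist}(r,\{0,t_1,\dots,t_m\})\ge1/L\}.$$
On $\mathcal R_L$ and $\mathcal R_{2L}$, the fields $u$ and $\sigma$ are tame, and $\phi(r,y)\lesssim e^{-|y|^2/4T}$. Exponents of tame families below may depend on $n$. They never depend on the auxiliary scales $h$ and $\delta$.

For the rest of this section assume (D$_\alpha$).

### A dichotomy for $\phi$

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. For $z=(r,y)$ put
$$\mathcal N(z,h)=\|\phi(r+h,y+\sqrt h\,\cdot)\|_{L^2(\gamma)} .$$

**Lemma 7.** *There is a tame family $\mathcal C_0(z,h)$, indexed by $z\in\mathcal R_L$ and $0<h\le1/(2L)$, such that almost surely on the event $\{\mathcal N(z,h)>\mathcal C_0(z,h)h^2\}$:*

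(i) *$\mathcal N(z,h)\le2\cdot32^{l}\,\mathcal N(z,4^{-l}h)$ for all integers $l\ge0$;*

(ii) *$\gamma\{w:\phi(r+4^{-l}h,\,y+2^{-l}\sqrt h\,w)=0\}\to0$ as $l\to\infty$.*

*Proof.* Choose the integer $j_1\ge0$ with $h_0:=4^{j_1}h\in(1/(8L),1/(2L)]$. Put $h_j=4^{-j}h_0$ and $\varphi_j=\phi(r+h_j,y+\sqrt{h_j}\,\cdot)$. Norms without a subscript are in $L^2(\gamma)$.

By (6), $\varphi_{j+1}=(\mathcal O+\mathcal P_j)\varphi_j$. The operator
$$\mathcal O\varphi(w)=\int\varphi\big(\tfrac12w+\tfrac{\sqrt3}2w'\big)\gamma(dw')$$
comes from $G$, and $\mathcal P_j$ comes from $Z-G$. The Mehler operator $\mathcal O$ is Hilbert–Schmidt, and multiplies Hermite polynomials of degree $i$ by $2^{-i}$.

By (5), the kernel of $\mathcal P_j$ is bounded in $L^p(\Omega)$ by $Ch_j^{\alpha/2}$ times the kernel of $\mathcal O$. So its Hilbert–Schmidt norm $e_j$ satisfies $\|e_j\|_p\le C2^{-j\alpha}$, and $e_j\to0$ a.s. Let $j_0$ be the least index such that $e_j\le2^{-8}$ for all $j\ge j_0$. Then $\mathbb P(j_0>j)\le C_p2^{-j\alpha p}$ for every $p$. Therefore
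$$\mathcal C_0=2h_0^{-2}\sum_{j\le j_0}16^j\|\varphi_j\|$$
is tame.

Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $4$. Put $a_j=\|\Pi\varphi_j\|$ and $b_j=\|\varphi_j-\Pi\varphi_j\|$. Then
$$a_{j+1}\ge\tfrac1{16}a_j-e_j(a_j+b_j),\qquad b_{j+1}\le\tfrac1{32}b_j+e_j(a_j+b_j).$$
For $j\ge j_0$ there are two cases.

* If $a_j\le b_j$, then $b_{j+1}\le b_j/16$.
* If $a_j>b_j$, then $a_{j+1}\ge\frac7{128}a_j>\frac5{128}a_j\ge b_{j+1}$, and $b_{j+1}/a_{j+1}\le\frac47b_j/a_j+37e_j$.

In particular, once the second case occurs it persists.

If $j_1\le j_0$, then $\|\varphi_{j_1}\|\le\mathcal C_0h^2$ by the definition of $\mathcal C_0$. If $j_1>j_0$ and $a_{j_1}\le b_{j_1}$, then the first case holds for all $j_0\le j\le j_1$, and again
$$\|\varphi_{j_1}\|\le2\cdot16^{j_0-j_1}\|\varphi_{j_0}\|\le\mathcal C_0h^2 .$$
So on the stated event, the second case holds for all $j\ge j_1$. Then $a_{j_1+l}\ge32^{-l}a_{j_1}$, which gives (i).

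Moreover $b_j/a_j\to0$. For $\epsilon>0$,
$$\gamma\{\varphi_j=0\}\le\gamma\{|\Pi\varphi_j|\le\epsilon a_j\}+\big(b_j/(\epsilon a_j)\big)^2 .$$
The first term tends to $0$ with $\epsilon$, uniformly in $j$. This is because nonzero polynomials have null zero sets and the unit sphere in the range of $\Pi$ is compact. This gives (ii). ∎

Put $\mathcal N^*=\mathcal N\,1_{\{\mathcal N>\mathcal C_0h^2\}}$, so that
$$\mathcal N(z,h)\le\mathcal C_0h^2+\mathcal N^*(z,h).\tag{11}$$

### The key proposition

**Proposition 8.** *Let $V$ be $1$ or the function in Corollary 5. Suppose that for all integers $q>n\ge1$, the family $V(z)H(z)\mathcal N^*(z,\lambda^{-q})$ is small, where $z$ ranges over almost all points of $\mathcal R_{\lambda^n}$ with $r\ge2/\lambda$. Then $V(\phi-g)$ is small on $\Sigma_\lambda$.*

*Proof. Step 1: telescoping.* Let $z_0=(s,y)\in\Sigma_\lambda$, and set
$$\Theta(r)=\int G(z_0;r,w)(\phi-g)(r,w)\,dw,\qquad\Theta(s)=(\phi-g)(z_0).$$
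Then $\Theta(T)=0$. For $s\le a<b$, let $v_a(z')=\int G(z_0;a,w)Z(a,w;z')\,dw$, with $v_s=Z(z_0;\cdot)$. By (5), $\|v_a(z')\|_p\le CG(z_0;z')$. Put
$$\mathcal I(w)=v_a(b,w)-G(z_0;b,w)=\int\Phi_w\,dW,\qquad\Phi_w=1_{(a,b)}G(\cdot\,;b,w)Hv_a .$$
If no $t_i$ lies in $(a,b]$, then (6) gives
$$\Theta(a)-\Theta(b)=\int\phi(b,w)\,\mathcal I(w)\,dw.\tag{12}$$

For all $s\le a<b\le T$ we also have
$$\|\Theta(a)-\Theta(b)\|_p\le C(b-a)^{\alpha/2}.\tag{13}$$
To see this, treat the summands of $\phi-g$ separately, using $|\xi_i|\le1$ and $G(z_0;z_i)\le C$. If $t_i>b$, use the identity (12) for that summand and $\|\mathcal I(w)\|_p\le CK(b-a)^{1/2}G(z_0;b,w)$. If $t_i\le b$, use (5) directly.

Fix $n$ and $L=\lambda^n$. Remove from $[s,T]$ the times at distance less than $1/L$ from $\{s,t_1,\dots,t_m\}$. By (13), the removed intervals contribute at most $C\lambda^{-n\alpha/2}$ in $L^p$ to $\Theta(s)-\Theta(T)$. Let $\Theta^{(n)}$ be the contribution of the remaining times. By (R2) it suffices to show that $V(z_0)\Theta^{(n)}$ is small for each $n$.

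*Step 2: one short interval.* Let $\delta=\lambda^{-q}$ with $q>n$. Cut the remaining times into $O(1/\delta)$ intervals $[a,b]$ of length at most $\delta/2$. Let $z=(b,w)$ and $z'=(r',y')$ with $a<r'<b$.

By (6) and Cauchy–Schwarz,
$$|\phi(z)|\le\mathcal N(z',\delta)\Big(\int\frac{Z(z;r'+\delta,w')^2}{G(\delta,w'-y')}\,dw'\Big)^{1/2}.$$
For $\delta'\in[\delta/2,\delta]$, a Gaussian integration gives
$$\int \frac{G(\delta',w'-w)^2}{G(\delta,w'-y')}\,dw'\le Ce^{|w-y'|^2/\delta}.$$
By (5) and $b-r'\le\delta/2$, it follows that
$$G(z';z)|\phi(z)|\lesssim G(2(b-r'),w-y')\,\mathcal N(z',\delta).\tag{14}$$

Since $s\ge1/L$ and $r'-s\ge1/L$, we have $G(s,y-x)G(z_0;z')\le CL^{d/2}G(r',y'-x)$ for all $x$. Now $V$ is a minimum of heat extensions of nonnegative measures. Integrating in $x$ therefore gives $V(z_0)G(z_0;z')\le CL^{d/2}V(z')$, and so $V(z_0)v_a(z')\lesssim V(z')$.

Combine this with (14), (11), the hypothesis and (R1). The result is
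$$V(z_0)\,|\phi(z)|\,\|\Phi_w\|_{\mathfrak H}\le\mathcal C\delta^2+\mathcal S.\tag{15}$$

*Step 3: the stochastic integral.* By the Dambis–Dubins–Schwarz theorem, $\mathcal I(w)=B(\|\Phi_w\|_{\mathfrak H}^2)$ for a Brownian motion $B$. The variable $\sup_{t>0}|B(t)|/(t^{3/8}+t)$ has all moments, and $\|\Phi_w\|_{\mathfrak H}$ is tame. Hence $\mathcal I(w)\lesssim\|\Phi_w\|_{\mathfrak H}^{3/4}$.

This is a pathwise bound, so it may be multiplied by the nonadapted factor $\phi(z)$. By (15) and $V\le1$,
$$V(z_0)|\phi(z)\mathcal I(w)|\le(\mathcal C\delta^{3/2}+\mathcal S)|\phi(z)|^{1/4}\le(\mathcal C\delta^{3/2}+\mathcal S)e^{-|w|^2/16T}.$$
Integrate in $w$ and sum (12) over the intervals. This gives $V(z_0)|\Theta^{(n)}|\le\mathcal C\lambda^{-q/2}+\mathcal S$, and (R2) completes the proof. ∎

## 6. Proof of Theorem 1

Take $H$ vanishing where $\sigma=0$. Let $\Omega_0$ be the event that the Malliavin matrix of $F$ is singular. By Bouleau–Hirsch it suffices to show that $\Omega_0$ is null. Choose a measurable unit vector $\xi$ that lies in the kernel on $\Omega_0$. By Lemma 3, $\|\sigma\phi\|_{\mathfrak H}=0$ there.

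We first show that
$$\sigma\phi=0\quad\text{for a.e. }z,\text{ almost surely on }\Omega_0.\tag{16}$$
By (4) and (5), $\int e^{|y|^2/4T}|\sigma\phi|(r,y)\,dy<\infty$ a.s. for each $r$. So the Fourier transform of $\sigma\phi(r,\cdot)$ is entire. On $\Omega_0$, for a.e. $r$, it vanishes on $\operatorname{supp}\nu$. Under (N) it therefore vanishes identically.

If instead $m=1$ and (S) holds, then $\sigma Z(\cdot\,;z_1)\ge0$. Pair it in $\mathfrak H$ with $G(1,\cdot)$. Since $f*G(1,\cdot)>0$, (16) follows.

**Case 1.** Here $|\phi|=Z(\cdot\,;z_1)>0$ a.e. before time $t_1$, by Proposition 4. So (16) and Lemma 6(i) show that $\Omega_0$ is null.

**Case 2.** By Case 1 every $u(z)$ has a density, so $\sigma\ne0$ a.e. Thus $\phi=0$ a.e. on $\Omega_0$. For $\psi\in C_c(\mathbb R^d)$, (5) gives
$$\int\psi(w)\phi(r,w)\,dw\to\sum_{i:\,t_i=T}\xi_i\psi(x_i)\quad\text{in probability as }r\uparrow T.$$
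Hence $\xi_i=0$ on $\Omega_0$ whenever $t_i=T$. Repeating this at the earlier times gives $\xi=0$ on $\Omega_0$. Since $|\xi|=1$, $\Omega_0$ is null.

**The general case, under (D$_\alpha$) and (N).** Fix $L$ and $h$. Translations are continuous in $L^1_{\rm loc}$. So the Gaussian measure in Lemma 7(ii), as a function of $z$, converges in $L^1_{\rm loc}$ to $1_{\{\phi(z)=0\}}$. By that lemma, $\mathcal N^*(z,h)=0$ for a.e. $z$ with $\phi(z)=0$.

On $\Omega_0$, for a.e. $z$, $H(z)\ne0$ implies $\sigma(z)\ne0$, and hence $\phi(z)=0$ by (16). Thus $H\mathcal N^*=0$ a.e. on $\Omega_0$.

Apply Proposition 8 with $V=1$ and $E_{\lambda,N'}=\Omega_0$, and let $\lambda\to\infty$. We obtain $\phi=g$ a.e. on $(0,s_2)\times\mathbb R^d$, almost surely on $\Omega_0$. Distinct Gaussian densities are linearly independent, so $g(r,\cdot)$ is a nonzero analytic function and is nonzero a.e. By (16), $\sigma=0$ a.e. on this strip. By Lemma 6(i), $\Omega_0$ is null. ∎

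## 7. Proof of Theorem 2

Take $H=\partial_v\rho(\cdot,u)$. Let $\Gamma_\lambda$ be the Malliavin matrix of $F$ with respect to the noise after time $1/\lambda$. Let $\varepsilon_\lambda^2$ be its least eigenvalue and $\xi$ a measurable unit eigenvector for it. Then
$$\varepsilon_\lambda=\|1_{(1/\lambda,T)}\sigma\phi\|_{\mathfrak H}.$$
Define smallness by the events $E_{\lambda,N'}=\{\varepsilon_\lambda\le\lambda^{-N'}\}$. Then $\varepsilon_\lambda$ is small.

### Step 1: it suffices to show that $A_\lambda$ is small

If $A_\lambda$ is small, there is $N'$ with $\|A_\lambda1_{E_{\lambda,N'}}\|_p\le C_p\lambda^{-2}$ for all $p$. By Markov's inequality and Lemma 6(ii), $\mathbb P(E_{\lambda,N'})=O(\lambda^{-p})$ for all $p$.

Let $\chi=\chi_0(\lambda^{2mN'}\det\Gamma_\lambda)$, where $\chi_0$ is smooth, vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Then $\chi=1$ off $E_{\lambda,N'}$. By Lemma 3(ii), each Sobolev norm of $F$ and of $\chi(\det\Gamma_\lambda)^{-j}$ with respect to $D_{1/\lambda}$ is bounded by a power of $\lambda$.

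Let $P$ be a monomial. Write $1=(1-\chi)+\chi$, and integrate by parts $l$ times in the second term, using the noise after time $1/\lambda$. This gives
$$|\mathbb E[P(F)e^{i\zeta\cdot F}]|\le C_p\lambda^{-p}+C\lambda^{c}|\zeta|^{-l},\qquad c=c(l,P)\ge1 .$$
With $\lambda=|\zeta|^{1/c}$ and $p=lc$, the right side is $O(|\zeta|^{1-l})$. So the characteristic function of $F$ is a Schwartz function, and hence so is its density.

### Step 2: case (c)

Here $\sigma\ge0$. Write $Z=Z(\cdot\,;z_1)$. Pair $1_{(1/\lambda,T)}\sigma Z$ with $G(1,\cdot)$ and use $(f*G(1,\cdot))(y)\ge ce^{-|y|^2}$. This gives
$$\int_{\Sigma_\lambda}\sigma Ze^{-|y|^2}dz\le C\varepsilon_\lambda .$$
By Proposition 4, $1/Z\lesssim e^{C|y|^2}$ on $\Sigma_\lambda$. Hence $\sigma^2\lesssim(\sigma Ze^{-|y|^2})^\kappa e^{C\kappa|y|^2}$ for $\kappa\in(0,1)$. For small $\kappa$, Hölder's inequality gives $A_\lambda\lesssim\varepsilon_\lambda^\kappa$. This proves (c).

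From now on assume (D$_\alpha$), (N$_+$) and (H).

### Step 3: $\sigma\phi$ is small on $\mathcal R_L\cap\{r\ge2/\lambda\}$

Put $\theta=\min(\alpha/2,\vartheta)$. We first show that
$$|\phi(z)-\phi(z')|+|\sigma(z)-\sigma(z')|\lesssim|z-z'|^\theta\qquad(z,z'\in\mathcal R_L).\tag{17}$$
Let $\ell=|z-z'|$. If $\ell>1/(4L)$, then (17) follows from tameness. Otherwise put $a=r\wedge r'-\ell$ and $b=r\vee r'+\ell$.

By (2)–(6), at both points $u$ differs by $\lesssim\ell^{\alpha/2}$ from the heat extension of $u(a,\cdot)$. Likewise $\phi$ differs by $\lesssim\ell^{\alpha/2}$ from the backward heat extension of $\phi(b,\cdot)$. The heat kernels used for $z$ and for $z'$ differ by at most $C\ell^{1/2}G(8\ell,\cdot-y')$. Together with (H), this proves (17).

Now let $h=\lambda^{-q}$ with $q>n$. Let $\psi_h$ be a standard parabolic mollifier supported within distance $h$ of $z$. By (N$_+$), Plancherel and Cauchy–Schwarz, $|\int\psi_h\sigma\phi|\le Ch^{-C}\varepsilon_\lambda$. By (17), applied with $n+1$ in place of $n$,
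$$|\sigma\phi|(z)\le\mathcal Ch^\theta+Ch^{-C}\varepsilon_\lambda .$$
So $\sigma\phi$ is small, by (R2).

### Step 4: a sufficient estimate

It suffices to find a nonzero polynomial $Q(r,y)$ and a constant $C$ such that
$$Q\,e^{-C|y|^2}\sigma\ \text{ is small on }\Sigma_\lambda.\tag{18}$$
Indeed, for $\kappa\in(0,1)$,
$$\sigma^2\lesssim|Qe^{-C|y|^2}\sigma|^\kappa\,|Q|^{-\kappa}e^{C\kappa|y|^2}.$$
For small $\kappa$, the function $|Q|^{-\kappa}e^{-|y|^2/8T}$ is integrable on $(0,s_2)\times\mathbb R^d$. This follows from [CW]: for a nonconstant polynomial $Q$, a log-concave probability density gives $\{|Q|\le\epsilon\}$ mass $O(\epsilon^{1/\deg Q})$. So (18) and Minkowski's inequality show that $A_\lambda$ is small.

### Step 5: case (b)

If $m=1$, then $e^{-C|y|^2}\lesssim|\phi|$ by Proposition 4(i). Step 3 gives (18) with $Q=1$.

Now let $d=1$, let all $t_i=T$, and order $x_1<\dots<x_m$. For $(r,y)\in\Sigma_\lambda$, put $y_j=y+jh$ with $h=\lambda^{-q}$. Vandermonde's formula gives, in the notation of Proposition 4(ii),
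$$\pi=\prod_{i<j}\big(1-e^{-(x_j-x_i)h/(T-r)}\big)\ge ch^{m(m-1)/2}.$$
We have $(\mathbf Z\xi)_j=\phi(r,y_j)$ and $|\xi|=1$. So Cramer's rule and Proposition 4(ii) give
$$e^{-C|y|^2}\lesssim h^{-m^2}\sum_j|\phi(r,y_j)| .$$
By (17), $|\sigma(r,y)|\le\min_j|\sigma(r,y_j)|+\mathcal Ch^\theta$. Hence
$$e^{-C|y|^2}|\sigma(r,y)|\le\mathcal Ch^\theta+\mathcal Ch^{-m^2}\sum_j|\sigma\phi|(r,y_j).$$
Step 3 and (R2) give (18) with $Q=1$. This proves (b).

### Step 6: case (a)

*The family $\sigma\mathcal N^*$ is small.* Let $z$ and $h=\lambda^{-q}$ be as in the hypothesis of Proposition 8. Fix an integer $m_0\ge6/\theta$. By (17),
$$|\sigma(z)|^{m_0}\lesssim|\sigma(z')|+|z-z'|^6 .$$
Multiply by $|\phi(z')|$ and take the Gaussian norm over $z'$. By Step 3,
$$|\sigma(z)|^{m_0}\mathcal N(z,4^{-l}h)\le\mathcal C\,64^{-l}+\mathcal S$$
uniformly in $l$. Lemma 7(i) now gives
$$|\sigma(z)|^{m_0}\mathcal N^*(z,h)\le\mathcal C\,2^{-l}+32^l\mathcal S .$$
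Choose $2^l\in[\lambda^{q'},2\lambda^{q'})$ and apply (R2) in $q'$. The left side is therefore small. Since $\mathcal N^*$ is tame, $\sigma\mathcal N^*$ is small too.

*The family $\sigma g$ is small.* For $v\in I$ and $0<\epsilon\le\mathsf d(v)$ we have $\rho(z,v\pm\epsilon)\ge0$. Taylor's formula then gives $|\partial_v\rho|\le\rho/\epsilon+C\epsilon$. Take $\epsilon=\mathsf d\min(1,\sqrt\rho)$, or let $\epsilon\to0$ if $\rho=0$. This yields Glaeser's inequality in the form
$$\mathsf d\,|\partial_v\rho|\le C(\sqrt\rho+\rho).$$
By Corollary 5, $VH\lesssim\sigma^{1/2}$. So $VH\mathcal N^*\lesssim(\sigma\mathcal N^*)^{1/2}$ is small.

By Proposition 8, $V(\phi-g)$ is small on $\Sigma_\lambda$. Corollary 5 also gives $\sigma\lesssim V$. Since $\sigma\phi$ is small, $\sigma g$ is small on $\Sigma_\lambda$.

*Proof of (18).* Choose a unit vector $e\in\mathbb R^d$ such that the pairs $(t_i,x_i\cdot e)$ are distinct. All spatial derivatives of $g$ are bounded on $\Sigma_\lambda$, uniformly in $\lambda$.

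Let $\tilde g=\partial_e^jg$ and $z'=(r,y+he)$. We have
$$|\partial_e\tilde g(z)|\le Ch+h^{-1}(|\tilde g(z)|+|\tilde g(z')|),\qquad|\sigma(z)|\le\min(|\sigma(z)|,|\sigma(z')|)+\mathcal Ch^\theta .$$
Therefore
$$|\sigma\,\partial_e\tilde g|(z)\le\mathcal Ch^\theta+h^{-1}\big(|\sigma\tilde g|(z)+|\sigma\tilde g|(z')\big).$$
By (R2) and induction, $\sigma\,\partial_e^jg$ is small for every $j$.

Write $\partial_e^jG(z;z_i)=P_{ji}(z)G(z;z_i)$ for $0\le j<m$. Then
$$Q=\det[P_{ji}]\prod_i(t_i-r)^m$$
is a polynomial in $(r,y)$. It is nonzero: the restrictions of the functions $G(r,\cdot\,;z_i)$ to the line $\mathbb Re$ are analytic and linearly independent, so their Wronskian is not identically zero.

We have $|\xi|=1$, and $G(z;z_i)\ge ce^{-C|y|^2}$ on $\Sigma_\lambda$. So Cramer's rule gives
$$|Q|e^{-C|y|^2}\lesssim\sum_{j<m}|\partial_e^jg| .$$
This proves (18), and with it Theorem 2. ∎
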